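# The complexity of fixation in the Moran process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the fixation probability of the standard Moran process, with constant mutant fitness $r$ on simple unweighted graphs, is hard to compute. For every $r>1$, it is NP-hard to distinguish digraphs with fixation probability $(1+o(1))/n$ from digraphs with fixation probability $1-O(n^{-1/2})$. These are the two extremes that any digraph can attain, and the construction gives the first directed amplifiers that are optimal up to a constant factor. For every $r<1$, approximation is NP-hard even on undirected graphs, which answers a question of Díaz et al. For every $r>1$, exact computation on undirected graphs is #P-hard.

## 1. Introduction

In the Moran process of Lieberman, Hauert and Nowak [14], each vertex of a strongly connected $n$-vertex digraph $G$ holds a *mutant* of fitness $r$ or a *resident* of fitness 1. At each step, a vertex is chosen with probability proportional to its fitness and copies its type to a uniformly random out-neighbour.

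Let $\rho_r(S)$ be the probability that mutants eventually occupy all of $G$, starting from the mutant set $S$. The *fixation probability* of $G$ is
$$\rho_r(G)=\frac1n\sum_v\rho_r(\{v\}).$$
Our graphs have no weights, loops or parallel arcs. An undirected edge is a pair of opposite arcs. The fitness $r$ is a fixed positive rational.

### Previous work

**Computation.** The quantity $\rho_r(G)$ is determined by $2^n$ linear equations, and $\rho_1(G)=1/n$. Díaz, Goldberg, Mertzios, Richerby, Serna and Spirakis [6] gave a fully polynomial randomised approximation scheme (FPRAS) for undirected graphs with $r\ge1$. They asked whether one exists for $r<1$.

On digraphs, simulation can take exponential time [7]. Brewster, Nowak and Tkadlec [3] gave an FPRAS for $r\ge1$ on special classes, including balanced digraphs.

Hardness was known for richer models in which fitness depends on the surrounding population [13, 14], and for related optimisation problems [2]. The complexity of the standard model remained open; see [2, Section 4.1].

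**Extreme values.** For $r>1$, every digraph with $n\ge2$ satisfies
$$\frac1n\le\rho_r(G)<1-\frac1{5r\sqrt n}.\tag{1}$$
The upper bound is due to Goldberg, Lapinskas, Lengler, Meier, Panagiotou and Pfister [10]. The best known amplifiers were the megastars of Galanis et al. [8], which have $\rho_r\ge1-(\log n)^{23}/\sqrt n$.

At the other extreme, Goldberg, Lapinskas and Richerby [11] constructed digraphs with $1/C(r)\le n\rho_r\le C(r)$. They asked whether one can have $C(r)\to1$ as $r\to1$.

### Results

**Theorem 1.** For every $r>1$ there are $C,\delta>0$ such that it is NP-hard to distinguish strongly connected digraphs with
$$\rho_r(G)\le\frac{1+n^{-\delta}}n\qquad\text{from those with}\qquad\rho_r(G)\ge1-\frac C{\sqrt n}.$$

By (1), this gap is best possible apart from the constant $C$ and the lower-order term.

**Theorem 2.** For every $r<1$ there is $\delta>0$ such that it is NP-hard to approximate $\rho_r(G)$ within a factor $2^{n^\delta}$ on connected undirected graphs.

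**Theorem 3.** For every $r>1$, computing $\rho_r(G)$ to additive error $2^{-n}$ on connected undirected graphs is #P-hard under polynomial-time Turing reductions. It can be done in polynomial time with a #P oracle.

Together with [6], and assuming $\mathrm{NP}\ne\mathrm{RP}$, this determines for which $r$ an FPRAS exists.

| | $r<1$ | $r=1$ | $r>1$ |
|---|---|---|---|
| undirected | no FPRAS (Theorem 2) | $1/n$ | FPRAS [6]; exact value #P-hard (Theorem 3) |
| directed | no FPRAS (Theorem 2) | $1/n$ | no FPRAS (Theorem 1) |

The construction for Theorem 1 also closes the gap between [8] and [10], and answers the question of [11].

**Corollary 4.**

(a) For every $r>1$ there is an infinite family of strongly connected digraphs with $1-\rho_r(G)=\Theta(n^{-1/2})$.

(b) There is a single infinite family of strongly connected digraphs with $n\rho_r(G)\to1$ for every fixed $r>0$.

**Borrowed ideas.** The amplifying part of our digraph combines the reservoirs, feeders and cliques of megastars [8] with the shared clique of incubators [10]. Section 4 uses weakly linked subpopulations, a classical regime in population genetics [16]. Section 5 uses Cai–Fürer–Immerman graphs [4] to isolate one term of an expansion, following Curticapean [5].

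## 2. Preliminaries

We work in continuous time. Put $w(u)=1/d^+(u)$, where $d^+$ is the out-degree. A vertex $u$ copies itself along each out-arc at rate $rw(u)$ if it is a mutant, and at rate $w(u)$ otherwise. This time change preserves fixation probabilities. We write $X_t$ for the mutant set at time $t$.

Implied constants may depend on $r$, and instances are assumed to be sufficiently large. Sections 3, 4 and 5 are independent, and notation introduced in each is local to it.

Throughout, $Q$ is a graph with $q$ vertices, $m$ edges, maximum degree at most 3 and no isolated vertices. Thus $q=\Theta(m)$, and the vertex cover number $\tau$ of $Q$ lies in $[m/3,m]$. We use four published results.

* **Gap vertex cover [1].** There is a rational $\gamma\in(0,1)$ such that, given $Q$ and $k$, it is NP-hard to distinguish $\tau\le k$ from $\tau\ge(1+\gamma)k$. We may assume $m/3\le k\le m$.
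* **Independent sets [12].** Counting the independent sets of $Q$ is #P-hard.
* **Absorption time [6].** On connected undirected graphs with $r>1$, the expected number of discrete steps to absorption, from any state, is at most $rn^4/(r-1)$.
* **Extinction bound [9, Lemma 6], reproved in [11].** On a connected undirected graph with minimum degree $d_{\min}$ and $r>1$,
$$1-\rho_r(S)\le r^{-d_{\min}\sum_{v\in S}1/d(v)}.\tag{2}$$

## 3. Directed graphs

Fix $r>1$. Put $\beta=(r+1)/(2r)<1$ and $s=1-\beta=(r-1)/(2r)$.

### 3.1 Arrows and lineages

We use the standard graphical construction [15]. Each arc $u\to v$ carries independent Poisson processes of *neutral arrows*, of rate $w(u)$, and *selective arrows*, of rate $(r-1)w(u)$. At a neutral arrow, $v$ copies $u$. At a selective arrow, $v$ copies $u$ only if $u$ is a mutant. We need four simple facts.

**(F1) Lineages.** The *lineage* of $v$ at time $t$ follows neutral arrows backwards in time. It is a Markov chain that jumps to each in-neighbour $u$ at rate $w(u)$. If it ever sits on a mutant, then $v\in X_t$. Letting $t\to\infty$ gives $\rho_r(S)\ge\pi(S)$, where $\pi$ is the stationary law of the lineage.

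**(F2) Crossing an arc.** If $u$ is a mutant and $u\to v$ is an arc, then $v$ is a mutant $1/n$ time units later with probability at least $1/(en^2)$. Indeed, neutral arrows have total rate $n$, and it suffices that the only one in that interval is on $u\to v$.

**(F3) Repeated trials.** Suppose that from every state in a set $\mathcal A$, the process hits $\mathcal B$ within time $t$ with probability at least $p$. Then the probability of staying in $\mathcal A$ for time $T$ without hitting $\mathcal B$ is at most $(1-p)^{\lfloor T/t\rfloor}$.

**(F4) First moments.** The probabilities $p_v(t)=\Pr(v\in X_t)$ satisfy
$$p_v'\le\sum_{u\to v}w(u)(rp_u-p_v).$$
This holds because $rx(1-y)-(1-x)y\le rx-y$ for $x,y\in\{0,1\}$.

### 3.2 The construction

Given $(Q,k)$, choose integers $h=\Theta(\log m)$ and $f=\Theta(m)$ with
$$h\ge(4/s)\ln m,\qquad f\le(r-1)m/2.\tag{3}$$
Set
$$\Lambda=q2^h,\quad P=\Lambda^2,\quad M=m^2P,\quad R=mM,\quad L=\lceil(1+\gamma/2)k\rceil.$$
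The digraph $G$ consists of three vertices $c,g',g$ and the following four parts.

**Chain.** The vertices are $y_0,\dots,y_L$. The arcs are $y_i\to y_{i-1}$ for $1\le i\le L$, $y_0\to y_i$ for $1\le i<L$, and $y_0\to c$. Write $\mathcal C=\{y_0,\dots,y_{L-1}\}$.

**Amplifier.** There are $M$ bidirected cliques, each of size $2m$. Each clique has its own $f$ *feeders*, and each feeder has its own $R$ *reservoir vertices*. The vertex $c$ points to every reservoir vertex. Each reservoir vertex points to its feeder, and each feeder points to every vertex of its clique. Every clique vertex points to $g'$, and $g'$ points to $g$.

**Core $H$.** For each vertex $i$ of $Q$, take a vertex $x_i$ and a complete binary tree of height $h$ directed towards its root. This root and $g$ both point to $x_i$. For each edge $e=ij$ of $Q$, take a vertex $z_e$ with arcs from $x_i$ and $x_j$. Every $z_e$ points to all $\Lambda$ leaves of the trees. Write $Z=\{z_e:e\in E(Q)\}$.

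**Dump $D$.** This is an ordered set of $M-1$ vertices, each pointing to $y_L$. We give the following vertices arcs to an initial segment of $D$, so that they have the out-degrees shown.

| vertex | tree roots and the $x_i$ | $g$ | $g'$ | $y_1,\dots,y_L$ |
|---|---|---|---|---|
| out-degree | $P$ | $mP$ | $M$ | $mL$ |

In particular, $g'$ points to all of $D$. The vertex $y_0$ has out-degree $L$, and feeders and clique vertices have out-degree $2m$.

Every vertex is reachable from $y_0$, and every vertex reaches $y_0$ through $D$ and the chain. So $G$ is strongly connected. It has $N=MfR=\Theta(R^2)$ reservoir vertices and $O(R)$ other vertices. Hence $n=m^{O(1)}$ and $R=\Theta(\sqrt n)$.

The construction sets up a race. The amplifier carries a typical initial mutation to the core. There it survives for time about $m^\tau$, because erasing it requires failures at a set of vertices $x_i$ that covers $Q$. To fixate, it must cross the chain, which takes time about $m^L$.

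### 3.3 A small vertex cover

**Proposition 5.** If $\tau\le k$, then for every $S\subseteq V(G)$,
$$\rho_r(S)\le\sum_{i<L:\ y_i\in S}(r/m)^i+e^{-m}.$$
The inequalities (3) are not needed for this bound.

*Proof.* We may assume $y_0\notin S$. Let $X'$ be the process that ignores all arrows into $y_0$. We first show that $X'$ dies out in expected time at most $m^ke^{O(m)}$.

Let $D'$ be the first $mL-1$ vertices of $D$, and let $W=D'\cup\{y_1,\dots,y_L\}$. Divide the vertices other than $y_0$ into blocks, in this order: $c$; each reservoir vertex; each feeder; each clique; $g'$; $g$; the core $H$; each vertex of $D\setminus D'$; and $W$.

Arcs enter a block only from $y_0$ or from earlier blocks. So it suffices to bound the expected time to clear one block of mutants, from any state, once all earlier blocks are permanently resident.

*Single vertices.* A single vertex is cleared by its next neutral arrow, in expected time at most $n$.

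*Cliques.* In a unit interval, with probability $e^{-O(m)}$, a clique has no internal arrows and each of its vertices receives a neutral arrow from a feeder. So it is cleared in expected time $e^{O(m)}$.

*The core.* Fix a vertex cover $U$ with $|U|\le k$, and consider four consecutive intervals of length $P$. Require that no arrow goes from a root to an $x_i$ during the first three intervals. Require also that no arrow goes from an $x_i$ with $i\notin U$ to $Z$ during any of the four. Finally, require the following.

1. In the first interval, each $x_i$ with $i\in U$ receives a neutral arrow from $g$.
2. In the second, each $z_e$ receives a neutral arrow from some $x_i$ with $i\in U$.
3. Split the third into equal parts numbered $0,\dots,h$. Each tree vertex of height $j$ receives a neutral arrow in part $j$.
4. In the fourth, each $x_i$ receives a neutral arrow from its root.

These events clear, in turn, the $x_i$ with $i\in U$, the set $Z$, the trees, and the remaining $x_i$. All the requirements are independent. Event 1 has probability at least $(2m)^{-k}$. Event 3 fails with probability at most $2\Lambda e^{-\Lambda/(h+1)}=o(1)$. The other requirements together have probability $e^{-O(m)}$. So $H$ is cleared in expected time at most $m^ke^{O(m)}$.

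*The block $W$.* Put $a_v=2r$ on $D'$, $a_v=1$ on $\{y_1,\dots,y_L\}$, and $a_v=0$ elsewhere. For every $v\in W$,
$$r\sum_{u\to v}w(u)a_u\le\frac{a_v}2\sum_{u\to v}w(u).$$
For $v\in D'$, this holds because its in-neighbours have $a_u\le1$. For $v=y_i$, it holds because at most a $1/m$ fraction of its incoming rate comes from $W$.

Every vertex has incoming rate at least $1/n$. Hence $a_ve^{-t/(2n)}$ is a supersolution of the linear system in (F4), whose off-diagonal coefficients are nonnegative. It follows that $p_v(t)\le a_ve^{-t/(2n)}$, so $W$ is cleared in expected time $O(n^2)$.

This proves the bound on the extinction time of $X'$. Put $T=m^{(1+\gamma/4)k}$. By Markov's inequality, $X'$ survives until time $T$ with probability at most $m^{-\gamma k/4}e^{O(m)}$.

It remains to compare $X$ with $X'$. They agree until an arrow $y_1\to y_0$ occurs while $y_1\in X'$. Write
$$\theta=r/m,\qquad p_i(t)=\Pr(y_i\in X'_t),\qquad I_i=\frac1L\int_0^Tp_i(t)\,dt.$$
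For $1\le i<L$, (F4) gives $p_i'\le(\theta p_{i+1}-p_i)/L$, and so $I_i\le p_i(0)+\theta I_{i+1}$. The expected number of such arrows by time $T$ is therefore
$$\theta I_1\le\sum_{i=1}^{L-1}\theta^ip_i(0)+\theta^LT.$$
Finally, $\theta^LT\le m^{-\gamma k/4}e^{O(m)}$. Since $k\ge m/3$, the two error terms sum to less than $e^{-m}$. ∎

### 3.4 No small vertex cover

**Lemma 6.** If $H\subseteq X_0$, the probability that $X_t\cap Z=\emptyset$ for some $t\le T$ is at most $(1+T)(2/m)^\tau$.

*Proof.* Define a process $Y$ on $H$ by making two changes to the dynamics. First, treat $g$ as permanently resident. Second, let each leaf ignore $Z$ and instead become mutant at rate $r/\Lambda$ and resident at rate $(m-1)/\Lambda$. These are the rates a leaf has when $Z$ holds exactly one mutant.

Suppose $Y\subseteq X$ and $Y\cap Z\neq\emptyset$. Then every vertex of $H$ receives mutants at least as fast in $X$ as in $Y$, and residents at most as fast. The usual monotone coupling therefore keeps $Y_t\subseteq X_t$ until $Y_t\cap Z=\emptyset$.

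Since $H\subseteq X_0$, we may take $Y$ to be stationary, with arrows at all real times. The dependency graph of $Y$ is acyclic. Disjoint subtrees evolve independently, and so do the vertices $x_i$.

Let $\theta_j$ be the probability that a tree vertex of height $j$ is resident in $Y$. Then $\theta_0/(1-\theta_0)=(m-1)/r\le m$.

Suppose an internal tree vertex is resident. Then the tail of its last incoming arrow was resident at the time of that arrow. If that arrow was selective, the same is true of the preceding arrow. With probability $s$, the last arrow is selective and the two arrows have different tails. The incoming arrows are independent of the two subtrees, so
$$\theta_{j+1}\le(1-s)\theta_j+s\theta_j^2.$$
Consequently,
$$\frac{\theta_{j+1}}{1-\theta_{j+1}}\le\Bigl(1-\frac s{1+s\theta_j}\Bigr)\frac{\theta_j}{1-\theta_j}\le\Bigl(1-\frac s2\Bigr)\frac{\theta_j}{1-\theta_j}.$$
By (3), $\theta_h\le1/m$. The last arrow into $x_i$ comes from $g$ with probability $1/(m+1)$. So $x_i$ is resident with probability at most $2/m$.

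Now condition on all arrows into $Z$. The tails of the last arrows into the vertices $z_e$ form a vertex cover of $Q$. If $Z$ is entirely resident, then at least $\tau$ distinct vertices $x_i$ were resident at times fixed by the conditioning. By independence,
$$\Pr(Y_t\cap Z=\emptyset)\le(2/m)^\tau.$$

The process leaves this set of states at rate at most $2mr/P\le1$. By stationarity, the expected number of entrances during $[0,T]$ equals the expected number of exits, which is at most $T(2/m)^\tau$. Adding the probability of starting in the set gives the result. ∎

**Lemma 7.** A lineage started in $H$ reaches $g$ in expected time $O(mP)$. Moreover, $\pi(\mathcal C)\ge1-e^{-m}$.

*Proof.* Within $H$, a lineage moves from some $x_i$ through a tree to $Z$, and then to some $x_j$. Each such round takes expected time $O(P)$. Each departure from an $x_i$ goes to $g$ with probability $1/(m+1)$. This proves the first claim.

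Every vertex outside $H$ is reachable from $y_0$ by a path of at most seven arcs. A lineage follows such a path backwards with probability $n^{-O(1)}$. Together with the first claim, this shows that a lineage reaches $y_0$ in expected time $n^{O(1)}$ from any vertex.

An excursion from $y_0$ starts at $y_1$. From $y_i$ with $1\le i<L$, it moves to $y_{i+1}$ with probability $1/(m+1)$ and otherwise returns to $y_0$. So it leaves $\mathcal C$ with probability $(m+1)^{1-L}$. The mean holding time at $y_0$ is at least 1. By the renewal formula for stationary laws, $1-\pi(\mathcal C)\le n^{O(1)}m^{1-L}\le e^{-m}$. ∎

**Proposition 8.** If $\tau\ge(1+\gamma)k$, then $\rho_r(G)\ge1-O(n^{-1/2})$.

*Proof.* With probability $1-O(1/R)$, the initial mutant is a reservoir vertex $v$. Let $a$ be its feeder and $K$ the clique of $a$. We follow the process through four stages, using the strong Markov property between them.

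*Stage 1: reaching $m$ mutants in $K$.* Suppose $K$ holds $j$ mutants, where $1\le j\le m$. Whatever the state elsewhere, $j$ increases at rate at least $rj(2m-j)/(2m)$ and decreases at rate at most $j(2m-j+f)/(2m)$. By (3), the ratio of the second bound to the first is at most $\beta$.

Thus $\beta^j$ is a supermartingale in this range, and $j$ has drift at least $s/2$. Started from $j\ge1$, the count hits $\{0,m\}$ in expected time $O(m)$. It hits 0 first with probability at most $\beta^j$.

For the moment, ignore all arrows into $v$. Arrows from $v$ make $a$ a mutant at rate $r$. After such an arrow, $a$ reproduces into $K$ before receiving another neutral arrow with probability $r/(R+r)$. So, from any state, $K$ acquires a mutant in expected time $O(R)$. Each time this happens, the count goes on to reach $m$ with probability at least $s$. Hence the time $\sigma$ at which it first reaches $m$ satisfies $\mathbb E\sigma=O(R+m)=O(R)$.

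The neutral arrows into $v$ have rate $1/N$ and are independent of $\sigma$. So in the true process this stage fails with probability at most $\mathbb E\sigma/N=O(1/R)$.

*Stage 2: filling $H$.* The count in $K$ steps from $m$ to $m-1$ at rate $O(m)$. After each such step, it reaches 0 before $m$ with probability at most $\beta^{m-1}$. So $K$ retains a mutant for time $\beta^{-m/2}$, except with probability $e^{-\Omega(m)}$.

From any state with a mutant in $K$, two applications of (F2) make $g$ a mutant with probability $n^{-O(1)}$. With probability $1/e$, no neutral arrow enters $g$ during the next $M=m^2P$ time units.

Consider the lineages of the vertices of $H$ at the end of that period. By Lemma 7 and repeated use of Markov's inequality, each reaches $g$ within the period except with probability $e^{-\Omega(m)}$. By (F1) and a union bound, all of $H$ is then mutant with probability at least $1/e-o(1)$.

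Each trial takes polynomial time and succeeds with probability $n^{-O(1)}$. By (F3), we reach $H\subseteq X$ except with probability $e^{-\Omega(m)}$.

*Stage 3: filling $\mathcal C$.* Put $T=m^{(1+3\gamma/4)k}$. By Lemma 6, $Z$ retains a mutant for time $T$, except with probability at most $e^{-m}$.

From any state with a mutant in $Z$, consider the following trial. First apply (F2) along a path of $h+4$ arcs through a tree, $D$ and $y_L$ to $y_{L-1}$. This succeeds with probability $e^{-O(\log^2m)}$.

Next, for $i=L-1,\dots,1$ in turn, use an interval of length $L$. Require a neutral arrow on $y_i\to y_{i-1}$, and none on any other arc into $y_i$ or $y_{i-1}$. This has probability at least $e^{-3}/(2m)$ and makes $y_{i-1}$ a mutant.

In one last interval of length $L$, require a neutral arrow on every arc $y_0\to y_i$ and none on any arc $y_{i+1}\to y_i$. This has probability $e^{-O(m)}$ and leaves all of $\mathcal C$ mutant.

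The trial takes time $O(L^2)$ and succeeds with probability at least $m^{-L}e^{-O(m)}$. Since $Tm^{-L}\ge m^{\gamma k/4-1}$, (F3) shows that we reach $\mathcal C\subseteq X$ except with probability $O(e^{-m})$.

*Stage 4: fixation.* By (F1) and Lemma 7, fixation now occurs with probability at least $1-e^{-m}$.

The total failure probability is $O(1/R)=O(n^{-1/2})$. ∎

### 3.5 Proofs of Theorem 1 and Corollary 4

If $\tau\le k$, summing Proposition 5 over singletons gives
$$n\rho_r(G)\le\frac1{1-r/m}+ne^{-m}=1+O(1/m).$$
If $\tau\ge(1+\gamma)k$, Proposition 8 applies. The digraph is constructed in polynomial time, and $n=m^{O(1)}$. This proves Theorem 1.

Both propositions hold for any fixed $\gamma\in(0,1)$. For the corollary, take $\gamma=1/2$ and let $Q$ consist of $j$ disjoint copies of $K_4$. Then $m=6j$ and $\tau=3j$. Taking $k=2j$ proves (a), by Proposition 8 and (1).

For (b), take $k=3j$, $h=\lceil\log_2m\rceil$ and $f=m$. This family does not depend on $r$. Proposition 5 and (1) give $n\rho_r(G)\to1$ for every $r>1$, and the case $r=1$ is immediate.

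For $r<1$, exchanging the two types gives $\rho_r(\{v\})=1-\rho_{1/r}(V(G)\setminus\{v\})$. By (F1), this is at most $\pi(v)$, so $n\rho_r(G)\le1$. By Proposition 5, it is $1-O(1/m)$ for $v=y_0$. ∎

## 4. Undirected graphs with $r<1$

Fix $r<1$. Let $U$ be a set of size $\nu$, with positive rates $\omega_{uv}$ for distinct $u,v\in U$. Write $\omega(S,S')=\sum_{u\in S,\,v\in S'}\omega_{uv}$ and $\bar S=U\setminus S$. Define
$$\Phi=\sum_{(v_1,\dots,v_\nu)}\ \prod_{i=1}^{\nu-1}\frac{\omega(S_i,v_{i+1})}{\omega(\bar S_i,S_i)},\qquad S_i=\{v_1,\dots,v_i\},$$
where the sum is over all orderings of $U$. Multiplying all rates by the same factor leaves $\Phi$ unchanged.

We first realise $\Phi$ through a fixation probability, and then show that $\Phi$ is hard to approximate.

### 4.1 Realising $\Phi$

**Lemma 9.** Suppose $\omega_{uv}=c_{uv}/k_u$, where $c_{uv}=c_{vu}$ and $k_u$ are positive integers bounded by a fixed polynomial in $\nu$. In polynomial time one can construct a connected undirected $n$-vertex graph $G$ with
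$$\bigl|\log\rho_r(G)-n\log r-\log\Phi\bigr|=O(\nu).$$

*Proof.* Put $B=\nu^2\cdot\max c_{uv}\cdot\max k_u$ and $N=B^7$. For each $u\in U$, take a clique on $K_u=Nk_u+1$ vertices, called *deme* $u$.

For each pair $\{u,v\}$, perform $c_{uv}$ switches. A switch deletes an edge $aa'$ of deme $u$ and an edge $bb'$ of deme $v$, and adds the *links* $ab$ and $a'b'$. Choose all the deleted edges to be vertex-disjoint. Every vertex of deme $u$ still has degree $Nk_u$.

Rescale $\omega_{uv}$ to $2c_{uv}/(Nk_u)$. This is the rate at which an entirely resident deme $u$ reproduces into deme $v$. The total $\omega_*=\sum_{u\ne v}\omega_{uv}$ satisfies
$$\omega_*\le2B/N,\qquad\omega_*\le B\min\omega_{uv}.$$
Write the generator as $\mathcal L_0+\mathcal L_1$, where $\mathcal L_1$ accounts for reproduction along links. We will construct a superharmonic and a subharmonic function that bracket $\rho_r$.

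*The process without links.* Call a state *pure* if each deme holds only one type, and identify pure states with subsets of $U$. Under $\mathcal L_0$, the demes evolve independently until the state becomes pure, at a time $\zeta$. By gambler's ruin, deme $u$ with $j$ mutants ends up mutant with probability
$$\psi_u(j)=\frac{r^{-j}-1}{r^{-K_u}-1}.$$
Put $\varepsilon_u=\psi_u(1)=\Theta(r^{K_u})$. Note that $1-\psi_u(K_u-1)=1-r+o(1)$, and that
$$1/r\le\psi_u(j+1)/\psi_u(j)\le1+1/r\qquad(j\ge1).\tag{4}$$

We claim that, from any state and conditional on any possible outcome $X_\zeta$, the mean of $\zeta$ is at most some $T_0=O(\nu\log N)$.

In deme $u$, the count $j$ decreases at a rate $\eta\ge\min(j,K_u-j)/4$ that depends on the configuration, and increases at rate $r\eta$. Conditioning on fixation or extinction multiplies these rates by the corresponding ratios of $\psi_u$ or $1-\psi_u$. By (4) and monotonicity, the conditioned count moves towards its final value at rate at least $\eta$, and away from it at rate at most $r\eta$.

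So each value of $j$ is visited $O(1)$ times in expectation. Summing the mean holding times gives $O(\log K_u)$ for each deme, which proves the claim.

*Values on pure states.* Define $\phi(U)=1$ and, for nonempty $S\ne U$,
$$\omega(\bar S,S)\,\phi(S)=\sum_{v\notin S}\omega(S,v)\,\phi(S+v).\tag{5}$$
Then $\Phi=\sum_u\phi(\{u\})$. Also $\phi(S+v)\le B\phi(S)$ and $B^{-\nu}\le\phi(S)\le B^\nu$.

Let $\lambda_\pm=2^{\pm1}r/(1-r)$. For nonempty $S$, put
$$F_\pm(S)=\lambda_\pm^{\nu-|S|}\,\phi(S)\prod_{v\notin S}\varepsilon_v.$$
Put $F_-(\emptyset)=0$ and $F_+(\emptyset)=\sum_u\varepsilon_uF_+(\{u\})$. Since $\varepsilon_v=O(r^N)$, for $v\notin S$ we have
$$F_\pm(S)\le F_\pm(S+v)/N,\qquad\varepsilon_vF_\pm(S+v)\le O(B)\,F_\pm(S).\tag{6}$$
The only exception is the second inequality for $F_-$ at $S=\emptyset$, which we will not use.

*Extension to all states.* Let $\kappa=B^3/N$. Taking expectations under $\mathcal L_0$ from the state $X$, define
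$$\bar F_\pm(X)=\mathbb E_X\bigl[F_\pm(X_\zeta)\bigr],\qquad h_\pm(X)=\mathbb E_X\bigl[F_\pm(X_\zeta)(1\pm\kappa\zeta)\bigr].$$
Since $\kappa T_0=o(B^{-2})$, the claim above gives
$$h_\pm=(1+o(B^{-2}))\,\bar F_\pm.\tag{7}$$

The function $\bar F_+$ is multilinear in the quantities $\psi_u(j_u)$, where $j_u$ is the mutant count of deme $u$. By (6) it is increasing. Adding one mutant multiplies it by at most $O(B)$: use (4) if that deme already has a mutant, and (6) if it does not.

We now show that $h_+$ is superharmonic and $h_-$ is subharmonic for $\mathcal L_0+\mathcal L_1$.

At a state that is not pure, $\mathcal L_0h_\pm=\mp\kappa\bar F_\pm$. The links satisfy
$$\mathcal L_1h_+\le O(B\omega_*)\bar F_+\le\kappa\bar F_+,\qquad\mathcal L_1h_-\ge-\omega_*h_-\ge-\kappa\bar F_-.$$
So both inequalities hold at such states.

At a pure state $S\ne\emptyset,U$, only links act. With $F=F_\pm$ and $\lambda=\lambda_\pm$, equations (5) and (6) give
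$$\begin{aligned}\mathcal L_1\bar F(S)&=r\sum_{v\notin S}\omega(S,v)\,\varepsilon_v\bigl(F(S+v)-F(S)\bigr)-\sum_{u\in S}\omega(\bar S,u)\bigl(1-\psi_u(K_u-1)\bigr)\bigl(F(S)-F(S-u)\bigr)\\&=\omega(\bar S,S)\,F(S)\Bigl(\frac r\lambda-(1-r)+o(1)\Bigr).\end{aligned}$$
By (6) and (7), replacing $\bar F$ by $h_\pm$ changes this by at most $o(B^{-2})\cdot O(B\omega_*)F(S)$. This is absorbed in the $o(1)$ term. The bracket tends to $-(1-r)/2$ for $\lambda_+$ and to $1-r$ for $\lambda_-$, so both inequalities hold at these states too.

*Conclusion.* Both functions equal 1 at fixation, and $h_-(\emptyset)=0\le h_+(\emptyset)$. Optional stopping gives $h_-\le\rho_r\le h_+$.

For a single mutant in deme $u$, we have $\bar F_\pm=(1-\varepsilon_u)F_\pm(\emptyset)+\varepsilon_uF_\pm(\{u\})$. Hence
$$\frac1{2n}\,\lambda_-^{\nu-1}\,\Phi\prod_u\varepsilon_u\ \le\ \rho_r(G)\ \le\ 4\lambda_+^{\nu-1}\,\Phi\prod_u\varepsilon_u.$$
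Since $\sum_u\log\varepsilon_u=n\log r+O(\nu)$, the lemma follows. ∎

### 4.2 Proof of Theorem 2

Given $(Q,k)$, let $U$ consist of two elements $o,o'$, an element $x_i$ for each vertex $i$, and an element $z_e$ for each edge $e$. Let $\mu=m^A$, where $A$ is a large integer constant. Set
$$k_o=1,\qquad k_{x_i}=k_{z_e}=\mu,\qquad k_{o'}=\mu^4,$$
$$c_{ox_i}=\mu^3,\qquad c_{x_iz_e}=\mu^3\ \ (i\in e),\qquad c_{z_eo'}=\mu^4,\qquad c_{oo'}=\mu^7.$$
All other $c_{uv}$ equal 1. After division by $\mu^2$, the rates are $\omega_{uv}=\mu^{a_{uv}}$, with the following exponents.

| ordered pairs | $a_{uv}$ |
|---|---|
| $o\to o'$ | $5$ |
| $z_e\to o'$, $\ o'\to o$, $\ o\to x_i$ | $1$ |
| $x_i\to o$, and $x_i\leftrightarrow z_e$ for $i\in e$ | $0$ |
| all others | at most $-2$ |

Give the step that adds $v$ to $S$ the *score*
$$\max_{u\in S}a_{uv}-\max_{u\notin S,\ u'\in S}a_{uu'}.$$
The corresponding factor of $\Phi$ is $\mu^{\text{score}}$ to within a factor $\nu^2$. Let $\sigma^*$ be the largest total score of an ordering. Then $\log\Phi=\sigma^*\log\mu+O(m\log m)$, with an absolute implied constant.

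We claim that $\sigma^*=\alpha-m+O(1)$, where $\alpha=q-\tau$ is the independence number of $Q$.

For the lower bound, list $o$, then $o'$, then the $x_i$ of a minimum vertex cover, then all the $z_e$, and then the remaining $x_i$. The steps in the last three groups score $0$, $-1$ and $1$ respectively.

For the upper bound, note that the pairs with $a_{uv}\ge0$ form a strongly connected digraph. So the second maximum is always at least 0. It is at least 1 if $S$ misses some $z_e$ and contains $o$ or some $x_i$, because the path $z_e\to o'\to o\to x_i$ then enters $S$.

Given an ordering, let $I$ be the set of $i$ such that $x_i$ comes after every $z_e$. The steps score as follows.

* Adding $x_i$ scores at most 1 if $i\in I$, and at most 0 otherwise.
* Adding $z_e$ scores at most $-1$. It scores at most $-2$ if both ends of $e$ lie in $I$.

The elements $o$, $o'$ and the first element of the ordering affect the bound by $O(1)$. So the total is at most $|I|-e(I)-m+O(1)$, where $e(I)$ counts the edges inside $I$. Deleting one end of each such edge shows that $|I|-e(I)\le\alpha$. This proves the claim.

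Lemma 9 now gives
$$\log\rho_r(G)-n\log r=A(q-m-\tau)\log m+O(m\log m),$$
where for large $m$ the implied constant does not depend on $A$. The main terms in the two cases of gap vertex cover differ by at least $(A\gamma/3)\,m\log m$. For large $A$, an approximation within a factor $2^m$ therefore distinguishes them. Since $n=m^{O(1)}$, Theorem 2 follows. ∎

## 5. Exact computation on undirected graphs

Fix $r>1$. We attach a small graph to a large clique and expand the extinction probability in a small parameter. For a suitable pair of small graphs, the leading term of the difference counts the independent sets of $Q$.

### 5.1 The small graphs

Build a graph $\Pi$ as follows. Start with a $K_4$ on $v_{-3},\dots,v_0$. For $i=1,\dots,q$, add a vertex $v_i$ adjacent to $v_{i-1}$ and $v_{i-2}$. For each edge $e=ij$ of $Q$, add a vertex $v_e$ adjacent to $v_i$ and $v_j$.

Let $b$ be the number of vertices of $\Pi$, and $E$ its edge set. All degrees lie between 2 and 7. The set $E$ is the disjoint union of two spanning trees, since this holds for $K_4$ and is preserved by adding a vertex of degree 2. In particular, $|E|=2b-2$.

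A *constraint system* gives each vertex of $\Pi$ a domain of between one and three values, and each edge a set of allowed pairs. Let $\mathcal Z$ be its number of solutions. We use two systems.

* In the *main system*, $v_i$ has domain $\{0,1\}$ for $i\ge1$, each $v_e$ has domain $\{00,01,10\}$, and the first four vertices have singleton domains. The edges at $v_e$ require its two bits to equal the values at its two neighbours. The other edges allow all pairs. Here $\mathcal Z$ is the number of independent sets of $Q$.
* In the *trivial system*, all domains are singletons and all pairs are allowed. Here $\mathcal Z=1$.

Given a system and $\sigma\in\mathbb F_2^E$, define a graph $F_\sigma$. For each vertex $v$ of $\Pi$, it has a *class* of vertices $(v,x,\alpha)$. Here $x$ is a value for $v$, and $\alpha$ is an even-weight binary vector indexed by the edges at $v$. Join $(u,x,\alpha)$ to $(v,x',\alpha')$ when $e=uv\in E$, the pair $(x,x')$ is allowed, and $\alpha_e+\alpha'_e=\sigma_e$.

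Exactly half of the vectors $\alpha'$ at $v$ have $\alpha'_e=0$. Therefore:

$(*)$ The number of neighbours that a vertex has in a given class depends neither on $\sigma$ nor on its own vector $\alpha$.

All degrees are at most $\Delta=7\cdot3\cdot2^5$. Attach pendant vertices so that every class vertex has degree exactly $\Delta$. By $(*)$, the resulting vertex set $W$ does not depend on $\sigma$. Its size is $\nu=O(b)$.

Suppose the edges $e,e'$ meet at $v$. Flipping coordinates $e$ and $e'$ throughout class $v$ gives an isomorphism from $F_\sigma$ to the graph with $\sigma_e$ and $\sigma_{e'}$ flipped. Since $\Pi$ is connected, the isomorphism type of $F_\sigma$ depends only on the parity of the weight $|\sigma|$.

### 5.2 Attaching a clique

Form $G_{\sigma,N}$ from $F_\sigma$ and a clique on $N^2$ vertices. Split the clique into a set $A$ of size $N$ and its complement $C$, and join all of $W$ to all of $A$. Thus $n=N^2+\nu$.

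Put $t=1/N$. The inverse degrees are
$$w(p)=\frac t{1+t\deg_{F_\sigma}p}\quad(p\in W),\qquad w_A=\frac{t^2}{1+(\nu-1)t^2},\qquad w_C=\frac{t^2}{1-t^2}.$$

By symmetry, the process reduces to a chain on triples $(S,a,c)$. Here $S$ is the mutant set in $W$, and $a,c$ are the mutant counts in $A,C$. Write $\Gamma(p)$ for the neighbourhood of $p$ in $F_\sigma$, extend $w$ additively to sets, and put
$$\kappa=(t^{-1}-a)w_A+(t^{-2}-t^{-1}-c)w_C.$$

| jump | rate | value at $t=0$ |
|---|---|---|
| $p$ joins $S$ | $r\bigl(w(\Gamma(p)\cap S)+aw_A\bigr)$ | $0$ |
| $p$ leaves $S$ | $w(\Gamma(p)\setminus S)+(t^{-1}-a)w_A$ | $0$ |
| $a\to a+1$ | $r(t^{-1}-a)\bigl(w(S)+aw_A+cw_C\bigr)$ | $r\lvert S\rvert$ |
| $a\to a-1$ | $a\bigl(w(W\setminus S)+\kappa\bigr)$ | $a$ |
| $c\to c+1$ | $r(t^{-2}-t^{-1}-c)(aw_A+cw_C)$ | $r(a+c)$ |
| $c\to c-1$ | $c\kappa$ | $c$ |

Let $J=b^3$, and regard $t$ as a complex variable in the disc $|t|\le J^{-3}$. Consider any nonempty state with at most $J$ mutants. Its rates are analytic on the disc, and their deviations from the last column sum in absolute value to $O(J^2|t|)=O(1/J)$. The total rate at $t=0$ is at least 1. So the jump probabilities are analytic on the disc, and their absolute values sum to $1+O(1/J)$.

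A *trajectory* is a sequence of at most $J$ jumps from a one-mutant state to the empty state. Its *weight* is the product of its jump probabilities, multiplied by $1$, $t^{-1}$ or $t^{-2}-t^{-1}$ according as it starts in $W$, $A$ or $C$. Let $f_\sigma(t)$ be the sum of all the weights. Since $(1+O(1/J))^J=O(1)$, the function $t^2f_\sigma(t)$ is analytic and $O(1)$ on the disc.

**Lemma 10.** For every integer $N\ge J^5$,
$$\bigl|\,n\bigl(1-\rho_r(G_{\sigma,N})\bigr)-f_\sigma(1/N)\bigr|\le ne^{-\Omega(J)}.$$

*Proof.* We must show that, from any single mutant, extinction after more than $J$ jumps has probability $e^{-\Omega(J)}$.

Until extinction, each of the first $J$ jumps adds a mutant with conditional probability at least $r/(r+1)-O(1/J)$. By Hoeffding's inequality, except with probability $e^{-\Omega(J)}$, the process either dies within $J$ jumps or then has $\Omega(J)$ mutants. All but $\nu=o(J)$ of these are in the clique.

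When the clique has $j$ mutants, this count increases at rate at least $rj(N^2-j)/(N^2+\nu)$ and decreases at rate at most $j(1+\nu/N)$. For a small constant $\epsilon>0$, this is a constant upward bias while $j\le\epsilon N^2$. So the count reaches $\epsilon N^2$ except with probability $e^{-\Omega(J)}$. The minimum degree is at least $N$, so by (2) extinction then has probability at most $r^{-\epsilon N/2}$. ∎

### 5.3 The leading term

Let $f_{\rm even}$ and $f_{\rm odd}$ be the functions $f_\sigma$ for the two parities of $|\sigma|$. Define
$$g(t)=t^{-(2b-1)}\bigl(f_{\rm even}(t)-f_{\rm odd}(t)\bigr).$$

**Lemma 11.** The function $g$ is analytic on the disc, and $g(0)=\chi\mathcal Z$. The constant $\chi$ depends only on $\Pi$ and $r$, and $|\chi|\ge b^{-O(b)}$.

*Proof.* We have
$$f_{\rm even}-f_{\rm odd}=2^{1-|E|}\sum_\sigma(-1)^{|\sigma|}f_\sigma.\tag{8}$$
We evaluate this sum one trajectory at a time.

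*Trajectories that miss a class.* Suppose a trajectory never has a mutant in class $v$, and let $e$ be an edge at $v$. All class vertices have the same degree. So by $(*)$, neither the rates of its jumps nor the total rates at its states depend on $\sigma_e$. Its contribution to (8) is zero.

*Order of the remaining trajectories.* Call a change in $S$ a *flip*. Every flip has probability $O(t)$.

A trajectory that starts in $A$ and visits every class has at least $2b$ flips. The first of them has probability $O(t^2)$. Including the starting factor $t^{-1}$, its weight is $O(t^{2b})$.

A trajectory that starts in $C$ must, in addition, increase $a$ while $S=\emptyset$. This jump has probability $O(t)$, so the weight is again $O(t^{2b})$.

A trajectory that starts in $W$ and visits every class has at least $2b-1$ flips. So $g$ is analytic, and only the trajectories that start in $W$ and have exactly $2b-1$ flips contribute to $g(0)$.

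*The contributing trajectories.* In such a trajectory, exactly one vertex $p_v=(v,x_v,\alpha^v)$ of each class is ever a mutant, and it is a mutant for a single interval. No pendant vertex is ever a mutant.

The trajectory is specified by a free choice of the vertices $p_v$ and by its *shape*: the starting class and the sequence of jumps, with each flipped vertex recorded only by its class. At $t=0$, the total rates and the rates of the non-flip jumps are nonnegative and depend only on the shape.

Let $\xi_{uv}$ be the indicator that $p_u$ and $p_v$ are adjacent. The coefficients of $t$ in the flip rates are
$$r\sum_{u:\,p_u\in S}\xi_{uv}\quad\text{when $p_v$ joins,}\qquad\Delta+1-\sum_{u:\,p_u\in S}\xi_{uv}\quad\text{when $p_v$ leaves.}$$
There are $b-1$ joins and $b$ departures. The last departure contributes the constant $\Delta+1$. So the product of these coefficients is a polynomial in $(\xi_e)_{e\in E}$ of degree at most $2b-2=|E|$, determined by the shape.

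Each $\xi_e$ depends on $\sigma$ only through $\sigma_e$. Hence the alternating sum (8) cancels every monomial except $\prod_{e\in E}\xi_e$. The coefficient of this monomial is $(-r)^{b-1}(\Delta+1)$ times a nonnegative integer determined by the shape. In particular, different shapes cannot cancel.

If $(x_v)$ is not a solution, then $\prod_e\xi_e=0$ for every $\sigma$. If it is a solution, the product equals 1 for exactly one $\sigma$, namely $\sigma_{uv}=\alpha^u_{uv}+\alpha^v_{uv}$. This $\sigma$ has even weight because every $\alpha^v$ does.

Summing over the vertices $p_v$ therefore gives $\mathcal Z\prod_v2^{\deg_\Pi(v)-1}$. Summing over shapes gives $g(0)=\chi\mathcal Z$, with $\chi$ independent of the constraint system.

To bound $|\chi|$ from below, one shape suffices. Use no jumps in the clique. Add the classes by growing the first spanning tree of $\Pi$. Then remove them by repeatedly deleting a leaf of the second tree. This uses each edge exactly once, so the integer above is at least 1. The shape has $2b-1$ jumps, and every total rate along it is at most $rb$. Hence $|\chi|\ge2^{1-|E|}(rb)^{-(2b-1)}$. ∎

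### 5.4 Proof of Theorem 3

By the maximum principle, $|g|\le b^{O(b)}$ on the disc. Put $d=b^2$ and $t_i=1/(iJ^5)$ for $1\le i\le d$.

Query the fixation probability of $G_{\sigma,1/t_i}$ for each $i$ and for one $\sigma$ of each parity. These graphs have polynomial size. By Lemma 10, the answers determine each $g(t_i)$ to within $b^{O(b)}e^{-\Omega(J)}$.

By Cauchy's estimates, $g(t_i)$ differs by at most $b^{O(b)}J^{-2d}$ from the value at $t_i$ of the Taylor polynomial of $g$ of degree $d-1$. The Lagrange coefficients for evaluating a polynomial of that degree at 0 are
$$\prod_{j\ne i}\frac{t_j}{t_j-t_i}=\prod_{j\ne i}\frac i{i-j},$$
and their absolute values sum to at most $d^d$. So in polynomial time we obtain $g(0)$ with error at most
$$d^d\,b^{O(b)}\bigl(J^{-2d}+e^{-\Omega(J)}\bigr)\le2^{-b^2}.$$

Do this for both the main system and the trivial system. By Lemma 11, we obtain $\chi\mathcal Z$ and $\chi$, each to within $2^{-b^2}$. Since $|\chi|\ge b^{-O(b)}$ and $\mathcal Z\le2^b$, rounding the ratio gives the number of independent sets of $Q$. This proves #P-hardness.

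For the upper bound, the absorption-time bound of Section 2 and repeated use of Markov's inequality show that the discrete process absorbs within $O(n^5)$ steps, except with probability at most $2^{-n}$. Its transition probabilities have a common denominator of polynomial bit length. The probability of fixation within that many steps is therefore a #P function divided by an efficiently computable integer. ∎
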